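# Particle systems involving hitting times: blow-ups on networks and the critical exponent 3/2

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study blow-ups of Brownian particles interacting through hitting times when the mean field is replaced by a network of exposures $(J_{ij})$. Two kinds of network are considered. The first has a spectral gap $1-\rho$. We show that the loss curve jumps once $\alpha(1-\rho)$ exceeds twice the mean initial capital, where $\alpha$ is the total exposure of a particle. This carries the McKean–Vlasov criterion over to bounded degree. The second is the line, with $J_{ij}\le C|i-j|^{-\gamma}$. We prove that $\gamma=3/2$ is critical. For $\gamma>3/2$ there is no blow-up at a positive time, whatever the capitals, the drifts and the constant $C$, while for every $\gamma<3/2$ blow-ups can occur. We also construct a stationary network on the line, with polynomial decay, on which identically distributed particles blow up. The proofs combine comparison principles, a Cameron–Martin shift sent to infinity, and a multiscale analysis of nested communities.

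## 1. Introduction and main results

The McKean–Vlasov equation
$$X(t)=X(0-)+B(t)-\alpha\,\mathbb P(\tau\le t),\qquad \tau=\inf\{t\ge0:X(t)\le0\},\tag{1.1}$$
describes a large population of banks in which every default weakens all the survivors. Its best known feature is that a positive fraction of the banks may default at a single instant, although the noise is continuous. Bayraktar, Guo, Tang and Zhang [3] ask when such blow-ups are absent. For $X(0-)=x_0$ they obtain a global classical solution if $\alpha<x_0$, whereas a blow-up is unavoidable if $\alpha>2x_0$ by [15, Theorem 1.1]. Solutions beyond the first blow-up are studied in [5, 8, 9, 10, 20].

Equation (1.1) presupposes that every bank is equally exposed to every other one. Here we drop this assumption and consider
$$X_i(t)=\xi_i+\beta_it+B_i(t)-\sum_{j\in V}J_{ij}1_{\{\tau_j\le t\}},\qquad \tau_i=\inf\{t\ge0:X_i(t)\le0\},\quad i\in V.\tag{1.2}$$
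The set $V$ is countable, and the exposures $J_{ij}\ge0$ have finite row sums. The $B_i$ are independent standard Brownian motions, and the capitals $\xi_i>0$ are independent of them. We treat two scenarios.

1. *Networks with a spectral gap.* Examples are finite expanders and Cayley graphs of nonamenable groups. These may have bounded degree and many short cycles.
2. *Networks on the line.* Here $V=\mathbb Z$ and, for some $\gamma>1$,
$$J_{ij}\le C|i-j|^{-\gamma},\qquad i\ne j.\tag{1.3}$$

Guo and Yan [14] introduced (1.2) on locally finite graphs. They prove well-posedness when the banks that their neighbours could bring down do not percolate, a condition that excludes infinite cascades. Mean-field systems with several types are treated in [21]. Static cascades on locally tree-like graphs are analysed in [2, 11]. These works leave open how far blow-ups depend on the mean-field or tree structure.

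**Question.** *Which networks allow a blow-up in (1.2), and which networks exclude it however strong the feedback is?*

Solutions of (1.2) need not be unique, because a group of defaults can justify itself. As in [8, 14], we select the solution with the fewest defaults.

**Definition 1.1.**

1. The *minimal solution* of (1.2) is the solution whose default times are the latest.
2. The system *blows up at time $t$* if its minimal solution satisfies $\mathbb P(\tau_i=t)>0$ for some $i$.

The minimal solution exists by Lemma 2.1, and $\tau$ always refers to it. If all the $\tau_i$ have the same law, a blow-up is a jump of the loss curve $L(t):=\mathbb P(\tau_i\le t)$. An infinite loss rate without a jump, which is also called a blow-up in [3], is not counted here.

We begin with a sufficient condition for a blow-up.

**Proposition 1.1.** *Let $J$ be symmetric, let $\beta_i\le0$, and let the $\xi_i$ be integrable.*

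1. *Let $V$ be a countable group and $J_{ij}=\alpha\mu(i^{-1}j)$, where $\mu$ is a symmetric probability measure. Suppose that convolution by $\mu$ has norm $\rho<1$ on $\ell^2(V)$. If the drifts are equal and the $\xi_i$ are i.i.d. with mean $m$, then*
$$\sum_{t\ge0}\mathbb P(\tau_i=t)^2\ \ge\ 1-\frac{2m}{\alpha(1-\rho)}.\tag{1.4}$$
2. *Let $V$ be finite, $d_i=\sum_jJ_{ij}>0$, $D=\sum_id_i$ and $\pi(S)=D^{-1}\sum_{i\in S}d_i$. Suppose that the second largest eigenvalue $\lambda$ of $(J_{ij}/d_i)$ is less than $1$. Then, with $S$ running over the classes of banks that default simultaneously,*
$$\mathbb E\sum_S\pi(S)^2\ \ge\ 1-\frac{2\sum_i\mathbb E\xi_i}{(1-\lambda)D}.\tag{1.5}$$

On the complete graph $\lambda=0$, and (1.5) is the finite form of the condition $\alpha>2m$ of [15]. For deterministic capitals, the threshold $2x_0$ survives at bounded degree.

**Corollary 1.1.** *In Proposition 1.1 (1), let $\xi_i=x_0$ and $\beta_i=0$. If $2x_0/(1-\rho)<\alpha<x_0/\rho$, there is a blow-up at a positive time. In particular, for every finitely generated nonamenable group and every $\alpha>2x_0$, this happens for some finitely supported $\mu$.*

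The main result concerns the opposite situation, in which the network can be cut cheaply. For finite sets $V_n\uparrow V$, put
$$\varphi^n_i:=\sum_{j\notin V_n}J_{ij},\qquad i\in V_n .$$
This is the loss of bank $i$ if every bank outside $V_n$ defaults.

**Theorem 1.1.**

1. *Suppose that for some finite sets $V_n\uparrow V$,*
$$\sup_n\sum_{i\in V_n}(\varphi_i^n)^2<\infty.\tag{1.6}$$
*Then, for all capitals and drifts, there is no blow-up at any time $t>0$. This applies to every network satisfying (1.3) with $\gamma>3/2$.*
2. *For every $\gamma\in(1,3/2)$ there is a symmetric network satisfying (1.3), with deterministic capitals and drifts, that blows up at time $1$. Moreover, the positive integers split into finite intervals $C_1,C_2,\dots$ such that, with probability at least $9/10$, at least $9/10$ of the banks of every $C_k$ default exactly at time $1$.*

Part (1) involves no smallness, symmetry or stationarity. Its proof allows $\beta_it$ to be replaced by any continuous function. It therefore also holds conditionally on a common noise, which in the mean-field model can itself provoke blow-ups [18]. Under (1.3), the vectors $\varphi^n$ for $V_n=[-n,n]$ are bounded in $\ell^p$ whenever $p(\gamma-1)>1$. Hence part (2) shows that the exponent $2$ in (1.6) cannot be replaced by any $p>2$.

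The example in part (2) uses capitals and drifts that vary from bank to bank and are unbounded. Blow-ups on the line also occur for identically distributed banks.

**Theorem 1.2.** *Let $\beta_i=-3/2$, and let the $\xi_i-1$ be independent standard exponential variables. There is a stationary ergodic random symmetric matrix $J$ on $\mathbb Z$, independent of the capitals and the noise, with the following properties. Its row sums are constant, and it satisfies (1.3) with $\gamma=1.01$ and a deterministic $C$. The loss curve is the same for every realization of $J$, and it has a jump of size at least $9/10$ at a positive time.*

Several cases are not settled here. We do not treat $\gamma=3/2$. For identically distributed banks we show only that the critical exponent lies in $[1.01,3/2]$. Our examples are not translation invariant, so they do not decide the pure power law $J_{ij}=C|i-j|^{-\gamma}$ with $\gamma\le3/2$. Nearest-neighbour exposures on $\mathbb Z^d$, $d\ge2$, are covered by none of the results.

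The exponent $3/2$ is familiar from the Gibbs measures of the long-range random field Ising chain [1, 7, 12]. Those results rest on a free energy, whereas the minimal solution is metastable and depends on its history. Square summability is also the borderline for uniqueness of $g$-measures [4, 16]. For a related static cascade on the line, a change in the order of the transition with the decay exponent is reported numerically in [22].

Proposition 1.1 combines the optional stopping argument of [15] with a spectral bound for factors of i.i.d. variables [19]. To prove Theorem 1.1 (1), we shift the noise so that each bank in $V_n$ can absorb the default of everything outside. The shift has bounded cost and moves off to infinity, so in the limit it does not change the probability of any event. The examples are built from nested communities, an idea that goes back to Dyson [13]. As in [6], influence arrives through a sequence of ever larger scales. A cascade from infinity at time $0$ appears in [14].

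**Organization of the paper.** Section 2 contains the comparison lemmas and the proofs of Proposition 1.1 and Corollary 1.1. Theorems 1.1 and 1.2 are proved in Section 3.

## 2. Solutions on networks with a spectral gap

Section 2.1 constructs the minimal solution on an arbitrary network and gives two comparison lemmas that are used throughout. The spectral gap enters in Section 2.2.

### 2.1. Preliminaries and comparison lemmas

Let $Y=(Y_i)_{i\in V}$ be right-continuous real functions on $[0,\infty)$, called *drivers*. For $\sigma\in[0,\infty]^V$ set
$$\Phi(\sigma)_i:=\inf\Big\{t\ge0:\ Y_i(t)<\sum_jJ_{ij}1_{\{\sigma_j\le t\}}\Big\}.$$
The map $\Phi$ is nondecreasing. We call $\sigma$ a *supersolution* if $\sigma\le\Phi(\sigma)$, that is, if
$$Y_i(t)\ge\sum_jJ_{ij}1_{\{\sigma_j\le t\}}\qquad\text{for all }i\text{ and all }t<\sigma_i .\tag{2.1}$$
The diagonal of $J$ plays no role in (2.1).

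**Lemma 2.1.** *The iterates $\tau^n:=\Phi^n(\infty)$ decrease to a fixed point $\tau$ of $\Phi$, and every supersolution $\sigma$ satisfies $\sigma\le\tau$. For the drivers $Z_i(t):=\xi_i+\beta_it+B_i(t)$, the $\tau_i$ are stopping times, and almost surely they form the minimal solution of (1.2).*

*Proof.* Monotonicity gives $\tau^n\downarrow\tau$ and $\Phi(\tau)\le\tau$. Suppose that $Y_i(t)<\sum_jJ_{ij}1_{\{\tau_j\le t\}}$. Finitely many terms suffice for this inequality. So for $s>t$ close to $t$ and all large $n$, we have $Y_i(s)<\sum_jJ_{ij}1_{\{\tau^n_j\le s\}}$. Hence $\tau_i\le t$, which proves $\tau\le\Phi(\tau)$. A supersolution satisfies $\sigma\le\Phi^n(\sigma)\le\tau^n$ for every $n$.

Now take $Y=Z$. By induction, each $\tau_i^n$ is the entrance time of a right-continuous adapted process into an open set. Thus $\tau_i^n$ and $\tau_i$ are stopping times of the right-continuous filtration. Define $X_i$ from $\tau$ by the first formula in (1.2). By the strong Markov property of $B_i$, the process $X_i$ takes negative values immediately after it first enters $(-\infty,0]$. So $\tau$ solves (1.2) almost surely. Every solution of (1.2) is a supersolution, and minimality follows. ∎

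For general drivers we also call $\tau$ the minimal solution. The next lemma compares two systems after a change of time.

**Lemma 2.2.** *Let $\tau,\tau'$ be the minimal solutions for drivers $Y,Y'$ on the same network. Let $T\in(0,\infty]$, and let $\ell:[0,T)\to[0,\infty)$ be continuous and nondecreasing. If $Y'_i(r)\ge Y_i(\ell(r))$ for all $i$ and $r<T$, then*
$$\{i:\tau_i'\le r\}\subset\{i:\tau_i\le\ell(r)\}\qquad\text{for all }r<T.$$

*Proof.* Put $\sigma_i=\inf\{r<T:\ell(r)\ge\tau_i\}$, with $\inf\emptyset=T$. For $r<T$ we have $\sigma_i\le r$ if and only if $\tau_i\le\ell(r)$. Hence, for $r<\sigma_i$,
$$Y_i'(r)\ge Y_i(\ell(r))\ge\sum_jJ_{ij}1_{\{\tau_j\le\ell(r)\}}=\sum_jJ_{ij}1_{\{\sigma_j\le r\}}.$$
So $\sigma$ is a supersolution for $Y'$, and $\sigma\le\tau'$. ∎

With $\ell(r)=r$, the lemma says that the defaults before $T$ depend monotonically on the drivers, and only on their values before $T$.

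### 2.2. Proofs of Proposition 1.1 and Corollary 1.1

The following fact is known, see [19]. We include the short proof.

**Lemma 2.3.** *In the setting of Proposition 1.1 (1), let $e$ be the identity of $V$ and let $f$ be bounded and measurable. Put $f_j=f(\tau_j)-\mathbb Ef(\tau_e)$. Then*
$$\Big\|\sum_j\mu(j)f_j\Big\|_{L^2}\le\rho\,\|f_e\|_{L^2}.$$
*The same holds with $\tau^n$ in place of $\tau$.*

*Proof.* The group acts on the i.i.d. family $(Z_i)$ by left translation, and $f_j$ is the translate of $f_e$ by $j$. Take an orthonormal basis, containing the constant $1$, for the law of a single $Z_i$. The nonconstant finite products of basis functions at distinct sites form an orthonormal basis of the centred $L^2$ space. The group permutes this basis with finite stabilizers. So the centred space is a direct sum of representations $\ell^2(V/K)$ with $K$ finite, and each of them embeds in $\ell^2(V)$. ∎

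*Proof of Proposition 1.1.* Since $\beta_i\le0$, every $\tau_i$ is finite almost surely. Taking a left limit in (2.1) gives
$$Z_i(t\wedge\tau_i)\ge\sum_jJ_{ij}1_{\{\tau_j<t\wedge\tau_i\}},$$
and this is also true when $t\wedge\tau_i=0$. Optional stopping and monotone convergence yield
$$\mathbb E\xi_i\ge\sum_jJ_{ij}\,\mathbb P(\tau_j<\tau_i).\tag{2.2}$$

(1) Let $q=\sum_j\mu(j)\mathbb P(\tau_j=\tau_e)$. By invariance, $\mathbb P(\tau_j<\tau_e)=\mathbb P(\tau_e<\tau_{j^{-1}})$. As $\mu$ is symmetric, (2.2) reads $m\ge\alpha(1-q)/2$.

Partition $[0,\infty)$ into dyadic intervals $I$ of equal length, and let $p_I=\mathbb P(\tau_e\in I)$. Lemma 2.3 with $f=1_I$ gives
$$q\le\sum_I\sum_j\mu(j)\mathbb P(\tau_e\in I,\tau_j\in I)\le\sum_I\big(p_I^2+\rho\,p_I(1-p_I)\big)=\rho+(1-\rho)\sum_Ip_I^2 .$$
As the mesh tends to zero, $\sum_Ip_I^2$ decreases to $\sum_t\mathbb P(\tau_e=t)^2$. This proves (1.4).

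(2) For every set $S$, the variational formula for $\lambda$ gives
$$\sum_{i\in S,\,j\notin S}J_{ij}\ge(1-\lambda)D\,\pi(S)(1-\pi(S)).$$
Summing (2.2) over $i$ and using symmetry, we get
$$\sum_i\mathbb E\xi_i\ge\frac12\,\mathbb E\sum_S\sum_{i\in S,\,j\notin S}J_{ij}\ge\frac{(1-\lambda)D}{2}\Big(1-\mathbb E\sum_S\pi(S)^2\Big).\qquad∎$$

*Proof of Corollary 1.1.* By (1.4), the law of $\tau_e$ has an atom. We show that there is none at $0$.

Fix $x\in(\alpha\rho,x_0)$. Put $\theta_n=\mathbb P(\tau^n_e\le t)$ and $p(t)=\mathbb P(\min_{[0,t]}Z_e\le x)$. If $\tau_e^{n+1}\le t$, then either $\min_{[0,t]}Z_e\le x$ or $\alpha\sum_j\mu(j)1_{\{\tau_j^n\le t\}}>x$. By Markov's inequality and Lemma 2.3,
$$\theta_{n+1}\le p(t)+(\alpha/x)^2(\theta_n^2+\rho^2\theta_n),\qquad\theta_0=0 .$$
For every sufficiently small $\theta>0$ we have $(\alpha/x)^2(\theta^2+\rho^2\theta)<\theta$. If $t$ is then small enough, induction gives $\theta_n\le\theta$ for all $n$, so $\mathbb P(\tau_e<t)\le\theta$. Hence $\mathbb P(\tau_e=0)=0$.

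Finally, the uniform measure $\nu$ on a finite symmetric generating set of a nonamenable group has convolution norm less than $1$, by Kesten's theorem [17]. Taking $\mu=\nu^{*n}$ makes $\rho$ arbitrarily small. ∎

## 3. Solutions on the line

Section 3.1 proves the absence of blow-ups. Section 3.2 constructs finite communities that react to very small losses. They are used in Section 3.3 to prove Theorem 1.1 (2). A dynamic version of the construction gives Theorem 1.2 in Section 3.4.

### 3.1. Proof of Theorem 1.1 (1)

We condition on the capitals. Fix $t>0$ and $o\in V$, and take $n$ so large that $o\in V_n$. Let $\varepsilon_n=(n|V_n|)^{-1}$, and define
$$h_i^n(s)=(\varphi_i^n+\varepsilon_n)\min(s/t,1)\quad\text{for }i\in V_n,\qquad h^n_i=0\quad\text{for }i\notin V_n .$$
Let $\tau'$ be the minimal solution with $B$ replaced by $B+h^n$. We claim that, path by path,
$$\tau_o\ge t\quad\Longrightarrow\quad\tau_o'>t.\tag{3.1}$$

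Since $V_n$ is finite, there is $\delta>0$ such that $Z_i\ge Z_i(t)-\varepsilon_n$ on $[t,t+\delta]$ for all $i\in V_n$. Set
$$\sigma_i=\begin{cases}\tau_i&\text{if }\tau_i<t,\\ t&\text{if }\tau_i\ge t\text{ and }i\notin V_n,\\ t+\delta&\text{if }\tau_i\ge t\text{ and }i\in V_n .\end{cases}$$
We check (2.1) for the drivers $Z+h^n$. Before time $t$, the vectors $\sigma$ and $\tau$ have the same defaults and $h^n\ge0$, so (2.1) holds. It remains to consider $i\in V_n$ with $\tau_i\ge t$, at times $s\in[t,t+\delta)$. A left limit in (2.1) gives $Z_i(t)\ge\sum_jJ_{ij}1_{\{\tau_j<t\}}$. Therefore
$$Z_i(s)+h_i^n(s)\ge\sum_jJ_{ij}1_{\{\tau_j<t\}}+\varphi_i^n\ge\sum_jJ_{ij}1_{\{\sigma_j\le s\}} .$$
Thus $\sigma\le\tau'$ by Lemma 2.1, and (3.1) follows.

By the Cameron–Martin theorem, the law of $B+h^n$ has a density $M_n$ with respect to that of $B$, and
$$\mathbb EM_n^2=\exp\Big(t^{-1}\sum_{i\in V_n}(\varphi_i^n+\varepsilon_n)^2\Big).$$
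This is bounded in $n$ by (1.6). The row sums of $J$ are finite, so $\varphi_i^n\to0$ for each fixed $i$. Hence the conditional expectation of $M_n$, given any fixed finite family of the $B_i$, tends to $1$ in $L^2$. Functions of finitely many $B_i$ are dense in $L^2$, so $M_n\to1$ weakly in $L^2$. Now (3.1) gives
$$\mathbb P(\tau_o\ge t)\le\mathbb P(\tau'_o>t)=\mathbb E\big[M_n1_{\{\tau_o>t\}}\big]\longrightarrow\mathbb P(\tau_o>t).$$
Thus $\mathbb P(\tau_o=t)=0$.

Under (1.3), the choice $V_n=[-n,n]$ gives $\varphi_i^n\le C'(n+1-|i|)^{1-\gamma}$. So (1.6) holds for $\gamma>3/2$. ∎

### 3.2. Nested communities

Let $N_k\ge2$ be integers and $w_k>0$ weights, for $k\ge1$. Put $n_k=N_1\cdots N_k$ and $n_0=1$. A *$0$-block* is a single integer. A *$k$-block* is an interval of $n_k$ integers, divided into $N_k$ consecutive $(k-1)$-blocks called its *children*. A $k$-block carries the exposures
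$$J^k_{ij}=\sum_{l=1}^k\frac{w_l}{n_l}\,1_{\{i,j\text{ lie in the same }l\text{-block}\}}.\tag{3.2}$$
Only levels with $n_l>|i-j|$ contribute, and $n_l$ grows at least geometrically. Hence
$$w_l\le Cn_l^{1-\gamma}\ \text{ for all }l\quad\Longrightarrow\quad J^k_{ij}\le C'|i-j|^{-\gamma}\ \text{ for all }k\text{ and }i\ne j.\tag{3.3}$$

We first study a static model. Attach independent standard Gaussian variables $\omega=(\zeta_i)$ to the sites of a $k$-block. A subset $A$ of the block is *closed at level $u\in\mathbb R$* if
$$\zeta_i\ge u+\sum_{j\in A}J^k_{ij}\qquad\text{for all }i\notin A .$$
Intersections of closed sets are closed. Let $a_\omega(u)$ be the fraction of sites in the smallest closed set. This function is nondecreasing and left-continuous, and it increases from $0$ to $1$.

For a $(k+1)$-block, let $\bar a_\omega$ be the average of these functions over the children, and write $w=w_{k+1}$. Then
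$$\bar a_\omega(u+wy)\le y\ \Longrightarrow\ a_\omega(u)\le y,\qquad\text{and}\qquad a_\omega(u)=\bar a_\omega\big(u+w\,a_\omega(u)\big).\tag{3.4}$$
Indeed, if $\bar a_\omega(u+wy)\le y$, the union of the children's smallest closed sets at level $u+wy$ is closed at level $u$ in the parent. So $a_\omega(u)\le\bar a_\omega(u+wy)\le y$. For $y=a_\omega(u)$, the parent's smallest closed set meets each child in a set that is closed at level $u+wy$. So the hypothesis holds for this $y$, and equality follows.

The next lemma says that a block can be made to collapse within a window of levels of width almost $n_k^{-1/2}$.

**Lemma 3.1.** *Let $\gamma\in(1,3/2)$ and $\eta_k=1/(100(k+1)^2)$. One can choose $N_k$, $w_k$, numbers $u_k\in\mathbb R$ and $\Delta_k>0$, and measurable sets $G_k$ of configurations on a $k$-block, so that for all $k\ge1$:*

1. *$w_k\le Cn_k^{1-\gamma}$ and $w_k/N_k\le\Delta_k\le w_{k+1}/100$;*
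2. *$\mathbb P(G_k)\ge1-\eta_k/2$;*
3. *$a_\omega(u_k)\le1/20$ and $a_\omega(u_k+2\Delta_k)\ge19/20$ for all $\omega\in G_k$.*

*Proof.* Fix $\delta>0$ with $\gamma-1<1/2-2\delta$, and let $M$ be a large integer. Put $\Delta_0=6$ and, for $k\ge1$,
$$N_k=(k+1)^M,\qquad\varepsilon_k=N_k^{-1/2+\delta},\qquad w_k=\Delta_{k-1}/\eta_{k-1},\qquad\Delta_k=2w_k\varepsilon_k .$$
For large $M$ we have $\varepsilon_k\le1/4$ and $w_{k+1}/w_k=2\varepsilon_k/\eta_k\le N_k^{-1/2+2\delta}$. Thus $w_k\le w_1n_{k-1}^{-1/2+2\delta}$. Since $\ln n_{k-1}/\ln n_k\to1$, assertion (1) follows.

Let $b_k=2\sum_{l<k}\eta_l\le1/20$. We construct, for $k\ge0$, sets $G_k$ satisfying (2) and
$$a_\omega(u)>b_k\ \Longrightarrow\ a_{\omega'}(u+\Delta_k)\ge1-b_k\qquad\text{for all }\omega,\omega'\in G_k,\ u\in\mathbb R.\tag{3.5}$$
For $k=0$ take $G_0=\{|\zeta|<3\}$.

Given $G_k$, call a child *good* if its configuration lies in $G_k$. Let $F(u)$ be the mean of $a_\omega(u)$ for a $k$-block. Define $G_{k+1}$ by two conditions: at most a fraction $\eta_k$ of the children are not good, and $\sup_u|\bar a_\omega(u)-F(u)|\le\varepsilon_{k+1}$. We apply Hoeffding's inequality to the first condition, and to the values and right limits of $\bar a_\omega$ at $O(1/\varepsilon_{k+1})$ quantiles of $F$. By monotonicity, this gives
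$$1-\mathbb P(G_{k+1})\le e^{-N_{k+1}\eta_k^2/2}+C\varepsilon_{k+1}^{-1}e^{-N_{k+1}^{2\delta}/2}.$$
For large $M$ this is at most $\eta_{k+1}/2$, for every $k$.

Let $\omega,\omega'\in G_{k+1}$, and write $w=w_{k+1}$, $\eta=\eta_k$, $\varepsilon=\varepsilon_{k+1}$.

*Step 1: $a_\omega$ takes no value in $(b_{k+1},1-b_{k+1})$.* Suppose that $z=a_\omega(u)>b_k+2\eta$, and put $y=z-\eta$. By (3.4), $\bar a_\omega(u+wy)>y>b_k+\eta$. So some good child exceeds $b_k$ at level $u+wy$. By (3.5), every good child is at least $1-b_k$ at level $u+wy+\Delta_k=u+wz$. Therefore $z\ge(1-\eta)(1-b_k)\ge1-b_{k+1}$.

*Step 2: comparison of two configurations.* Let $z'=a_{\omega'}(u+\Delta_{k+1})$ and $y=z'+2\varepsilon$. Then $u+wy=u+\Delta_{k+1}+wz'$, so
$$\bar a_\omega(u+wy)\le\bar a_{\omega'}(u+\Delta_{k+1}+wz')+2\varepsilon=y .$$
By (3.4), $a_\omega(u)\le z'+2\varepsilon$. If $a_\omega(u)>b_{k+1}$, Step 1 for $\omega$ gives $z'\ge1-b_{k+1}-2\varepsilon>b_{k+1}$. Step 1 for $\omega'$ then gives $z'\ge1-b_{k+1}$. This is (3.5) for $k+1$.

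Finally, let $u_k$ be the supremum of the levels $u$ such that $a_\omega(u)\le b_k$ for all $\omega\in G_k$. It is finite, by (3.5) and because each $a_\omega$ increases from $0$ to $1$. Left-continuity gives the first inequality in (3). The second is (3.5) at $u=u_k+\Delta_k$. ∎

### 3.3. Proof of Theorem 1.1 (2)

Take the parameters of Lemma 3.1. Split the positive integers into consecutive intervals $C_1,C_2,\dots$, where $C_k$ is a $k$-block with exposures (3.2). Add the exposures
$$J_{ij}=J_{ji}=w_{k+1}/n_{k+1}\qquad\text{for }i\in C_k,\ j\in C_{k+1}.$$
All other exposures are zero, so the banks $i\le0$ play no role. In the last display $|i-j|\le2n_{k+1}$, and (1.3) follows from Lemma 3.1 (1) and (3.3). A bank of $C_k$ has total exposure $w_{k+1}$ to $C_{k+1}$, and total exposure at most $w_k/N_k\le\Delta_k$ to $C_{k-1}$.

For $i\in C_k$, choose the capital and the drift so that
$$Z_i(t)=v_k(1-t)-u_k+\tfrac12w_{k+1}+B_i(t).$$
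Here $v_k\ge1$ is so large that $Z_i(0)>0$ and that, with probability at least $1-\eta_k/2$,
$$|B_i(t)-B_i(1)|\le\Delta_k+\tfrac12v_k|1-t|\qquad\text{for all }i\in C_k,\ t\in[0,2].\tag{3.6}$$
This is possible by continuity of the paths. With probability at least $1-\sum_{k\ge1}\eta_k>9/10$, we have both (3.6) and $(B_i(1))_{i\in C_k}\in G_k$ for every $k$. We work on this event, with $\zeta_i=B_i(1)$.

*Before time $1$.* Let $A_k$ be the smallest subset of $C_k$ that is closed at level $u_k$, so that $|A_k|\le n_k/20$. Set $\sigma_i=0$ on $\bigcup_kA_k$ and for $i\le0$, and $\sigma_i=1$ elsewhere. For $i\in C_k\setminus A_k$ and $t<1$,
$$Z_i(t)\ge\zeta_i-u_k+\tfrac12w_{k+1}-\Delta_k\ge\sum_{j\in A_k}J_{ij}+\tfrac1{20}w_{k+1}+\Delta_k\ge\sum_jJ_{ij}1_{\{\sigma_j\le t\}}.$$
So $\sigma$ is a supersolution. Hence at most $1/20$ of each $C_k$ defaults before time $1$.

*After time $1$.* Fix $t\in(1,2)$, and let $q_k$ be the fraction of $C_k$ that has defaulted by time $t$. By (2.1) and (3.6), the set of these banks is closed in $C_k$ at level
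$$u_k-\tfrac12w_{k+1}-\Delta_k+w_{k+1}q_{k+1}+\tfrac12v_k(t-1).$$
This level is at least $u_k+2\Delta_k$ if $q_{k+1}\ge19/20$. It is also at least $u_k+2\Delta_k$ for all large $k$, whatever $q_{k+1}$ is, because $w_{k+1}\to0$ and $v_k\ge1$. In either case, Lemma 3.1 (3) gives $q_k\ge19/20$. By downward induction, $q_k\ge19/20$ for every $k$.

Letting $t\downarrow1$, we find that at least $19/20$ of each $C_k$ has defaulted by time $1$. So at least $9/10$ of each $C_k$ defaults exactly at time $1$. ∎

### 3.4. Proof of Theorem 1.2

With a bounded drift, the noise can no longer be frozen at one instant, and the response of a block depends on the whole history of the losses it receives. We repeat the argument of Lemma 3.1 uniformly over these histories.

Throughout, $Z_i(t)=\xi_i-\frac32t+B_i(t)$, with $\xi_i-1$ standard exponential. A configuration $\omega$ on a block now consists of the paths $Z_i$.

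An *input* is a bounded, nondecreasing, right-continuous function $f$ on $[0,\infty)$. For a $k$-block, let $a_\omega[f](t)$ be the fraction of banks that have defaulted by time $t$ in the minimal solution with exposures (3.2) and drivers $Z_i-f$. Let $F_k[f]=\mathbb E\,a_\omega[f]$.

For a $(k+1)$-block, let $\bar a_\omega[f]$ be the average over the children, and write $w=w_{k+1}$. The analogue of (3.4) states that, for inputs $f,y$ and $T\le\infty$,
$$\bar a_\omega[f+wy]\le y\text{ on }[0,T)\ \Longrightarrow\ a_\omega[f]\le y\text{ on }[0,T),\qquad a_\omega[f]=\bar a_\omega\big[f+w\,a_\omega[f]\big].\tag{3.7}$$
For the implication, the children's default times under the input $f+wy$, truncated at $T$, form a supersolution for the parent. This gives $a_\omega[f]\le\bar a_\omega[f+wy]\le y$ on $[0,T)$. For $y=a_\omega[f]$, the parent's default times restrict to a supersolution in each child. So the hypothesis holds with $T=\infty$, and equality follows.

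The choice of the law and of the drift allows a loss of capital to be traded for a delay.

**Lemma 3.2.** *For every input $f$ and all $t,\delta\ge0$, we have $F_k[f(\cdot+\delta)+\delta](t)\le F_k[f](t+\delta)$.*

*Proof.* For every real $x$,
$$\mathbb P(Z_i(\delta)+\delta>x)=\mathbb E\min\big(1,e^{1-x+B_i(\delta)-\delta/2}\big)\le\min(1,e^{1-x})=\mathbb P(\xi_i>x).$$
The quantile coupling gives $\tilde\xi_i\ge Z_i(\delta)+\delta$, a function of $Z_i(\delta)$ with the law of $\xi_i$. The paths $\tilde Z_i(r)=\tilde\xi_i+Z_i(r+\delta)-Z_i(\delta)$ have the same joint law as the $Z_i$, and
$$\tilde Z_i(r)-f(r+\delta)-\delta\ge Z_i(r+\delta)-f(r+\delta).$$
Apply Lemma 2.2 with $\ell(r)=r+\delta$, and take expectations. ∎

**Choice of parameters.** Let $\eta_0=1/100$. Choose $\Delta_0\ge2$ with $\mathbb P(Z_i(\Delta_0)<0)\ge1-\eta_0/4$, and put $H=4\Delta_0$. Choose $\kappa_0$ so that $Z_i$ oscillates by at most $\kappa_0$ on $[0,H]$ with probability at least $1-\eta_0/4$. For a large integer $N$ and $k\ge1$, set
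$$N_k=N^{2^{k-1}},\qquad\Delta_k=3N_k^{-1/9},\qquad\kappa_k=N_k^{-1/20},\qquad\eta_k=N_k^{-1/100},\qquad w_k=\frac{2\kappa_{k-1}}{\eta_{k-1}}.$$
The weight $w_1$ does not depend on $N$. We have $n_k\le N_k^2$, and $w_{k+1}=2N_k^{-1/25}\le2n_{k+1}^{-1/100}$ for $k\ge1$. So (3.3) applies with $\gamma=1.01$. Put
$$b_k=2\sum_{l<k}\eta_l,\qquad R_k=\sum_{l>k}w_l,\qquad T_k=2\Delta_0-\sum_{l=1}^k\Delta_l .$$
For large $N$ we have $b_k\le1/20$, $R_1\le1/2$ and $T_k>\Delta_0$ for all $k$.

We use the standard bound that a path $Z_i$ oscillates by more than $x$ on some subinterval of $[0,H]$ of length $\delta$ with probability at most
$$C\delta^{-1}e^{-cx^2/\delta},\qquad\text{provided that }\delta\le\min(1,x/3).\tag{3.8}$$
The next lemma is a law of large numbers that holds for all inputs at once.

**Lemma 3.3.** *Let $N$ be large, let $k\ge0$, and put $\varepsilon=N_{k+1}^{-1/4}$ and $\chi=N_{k+1}^{-1/9}$. Outside an event of probability at most $\eta_{k+1}/4$, a $(k+1)$-block satisfies*
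$$\bar a_\omega[f](t)\le F_k[f+\chi](t)+2\varepsilon,\qquad F_k[f](t)\le\bar a_\omega[f+\chi](t)+2\varepsilon\tag{3.9}$$
*for all $t\le T_0$ and all inputs $f$ with values in $[-1,w_1+2]$.*

*Proof.* Given $f$ and $t$, define an input $g$ as follows. On $[j\varepsilon,(j+1)\varepsilon)$, it equals the least multiple of $\varepsilon$ that is strictly larger than $f(((j+1)\varepsilon)\wedge t)$. Let $s$ be the least multiple of $\varepsilon$ with $s\ge t$. Since $g$ is a monotone lattice path in a bounded rectangle, at most $e^{C/\varepsilon}$ pairs $(g,s)$ arise.

We have $g\ge f$ on $[0,t+h)$ for some $h>0$. Hence $a_c[f](t)\le a_c[g](s)$ for every child configuration $c$.

Also $g(r)\le f((r+\varepsilon)\wedge t)+\varepsilon$, and $\varepsilon\le\chi/2$. Suppose that the paths of $c$ oscillate by at most $\chi/2$ on subintervals of $[0,H]$ of length $\varepsilon$. Lemma 2.2, with $\ell(r)=(r+\varepsilon)\wedge t$ and $T=t+\varepsilon$, then gives $a_c[g](s)\le a_c[f+\chi](t)$.

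By (3.8), the oscillation condition holds for all $n_{k+1}$ paths, except with probability $CN_{k+1}^3\exp(-cN_{k+1}^{1/36})\le\varepsilon$. In particular, $F_k[g](s)\le F_k[f+\chi](t)+\varepsilon$. By Hoeffding's inequality, $|\bar a_\omega[g](s)-F_k[g](s)|\le\varepsilon$ for all pairs $(g,s)$, except with probability $2\exp(CN_{k+1}^{1/4}-2N_{k+1}^{1/2})$. Outside these two exceptional events, the inequalities above give (3.9). ∎

**Lemma 3.4.** *If $N$ is large, there are measurable sets $G_k$ of configurations on a $k$-block, with $\mathbb P(G_k)\ge1-\eta_k/2$, such that the following hold for all $\omega,\omega'\in G_k$ and all inputs $0\le f\le R_k$:*

1. *every path of $\omega$ oscillates by at most $\kappa_k$ on subintervals of $[0,H]$ of length $2\Delta_k$;*
2. *if $t<T_k$ and $a_\omega[f](t)>b_k$, then $a_{\omega'}[f](t+\Delta_k)\ge1-b_k$;*
3. *if $k\ge1$ and $t<T_{k-1}$, then $a_\omega[f](t)\notin(b_k,1-b_k)$.*

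*Proof.* Let $G_0$ be the set of paths with $Z(\Delta_0)<0$ that oscillate by at most $\kappa_0$ on $[0,H]$. Such a bank defaults by time $\Delta_0$ under every input $f\ge0$, so (2) holds.

Given $G_k$, call a child good if it lies in $G_k$. Let $G_{k+1}$ be the event on which at most a fraction $\eta_k$ of the children are not good, (1) holds for $k+1$, and the exceptional event of Lemma 3.3 does not occur. By Hoeffding's inequality and (3.8), the first two requirements fail with probability at most
$$e^{-N_{k+1}\eta_k^2/2}+CN_{k+1}^3\exp\big(-cN_{k+1}^{1/90}\big).$$
For large $N$ this is at most $\eta_{k+1}/4$, for every $k$.

Fix $\omega,\omega'\in G_{k+1}$ and $0\le f\le R_{k+1}$. Write $w=w_{k+1}$, $\eta=\eta_k$ and $\kappa=\kappa_k$, so that $w\eta=2\kappa$.

*Step 1: proof of (3).* Let $z=a_\omega[f]$ and $t<T_k$, and suppose that $z(t)>b_k+2\eta$. Put $y=\min(z,z(t)-\eta)$.

We first show that some good child $c$ has $a_c[f+wy](t)>b_k$. Otherwise $\bar a_\omega[f+wy](t)\le b_k+\eta<z(t)-\eta$. By right-continuity, $\bar a_\omega[f+wy]\le z(t)-\eta$ on some interval $[0,t+h)$. Also $\bar a_\omega[f+wy]\le\bar a_\omega[f+wz]=z$. So $\bar a_\omega[f+wy]\le y$ on $[0,t+h)$, and (3.7) gives the contradiction $z(t)\le y(t)$.

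Now freeze the input just after $t$. Let $g=(f+wy)(\cdot\wedge(t+h))$, with $h>0$ so small that $g\le f(t)+wy(t)+\kappa$. Then $0\le g\le R_k$ and $a_c[g](t)=a_c[f+wy](t)>b_k$. By (2) for $k$, every good child $c'$ satisfies $a_{c'}[g](t+\Delta_k)\ge1-b_k$.

On $[0,t]$ we have $g\le f+wz$. For $t<r<t+2\Delta_k$ and every path of $c'$, property (1) gives
$$Z_i(r)-g(r)\ge Z_i(t)-f(t)-wy(t)-2\kappa=Z_i(t)-f(t)-wz(t).$$
Lemma 2.2 with $\ell(r)=r\wedge t$ now shows that
$$a_{c'}[f+wz](t)\ge a_{c'}[g](t+\Delta_k)\ge1-b_k .$$
Averaging over the children, we get $z(t)\ge(1-\eta)(1-b_k)\ge1-b_{k+1}$.

*Step 2: proof of (2).* Let $\varepsilon,\chi$ be as in Lemma 3.3, and put $\Delta=\Delta_{k+1}=3\chi$. For large $N$ we have $4w\varepsilon\le\chi\le1$. Let $z'=a_{\omega'}[f]$ and $y=z'(\cdot+\Delta)+4\varepsilon$. Since $f$ is nondecreasing,
$$f+wy+\chi\le(f+wz'-\chi)(\cdot+\Delta)+\Delta .$$
For $t<T_{k+1}$, we apply (3.9), Lemma 3.2, and (3.9) again:
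$$\begin{aligned}\bar a_\omega[f+wy](t)&\le F_k[f+wy+\chi](t)+2\varepsilon\\&\le F_k[f+wz'-\chi](t+\Delta)+2\varepsilon\\&\le\bar a_{\omega'}[f+wz'](t+\Delta)+4\varepsilon=y(t).\end{aligned}$$
By (3.7), $a_\omega[f](t)\le z'(t+\Delta)+4\varepsilon$. If $a_\omega[f](t)>b_{k+1}$, Step 1 for $\omega$ gives
$$z'(t+\Delta)\ge1-b_{k+1}-4\varepsilon>b_{k+1}.$$
Since $t+\Delta<T_k$, Step 1 for $\omega'$ then gives $z'(t+\Delta)\ge1-b_{k+1}$. ∎

*Proof of Theorem 1.2.* Let $(U_k)$ have the Haar law on the inverse limit of the groups $\mathbb Z/n_k\mathbb Z$. Take as $k$-blocks the intervals of length $n_k$ that start at the points congruent to $U_k$. Define $J$ by (3.2) with $k=\infty$. Adding $1$ is an ergodic rotation of this compact group, so $J$ is stationary and ergodic. It is symmetric, its row sums equal $R_0$, and it satisfies (1.3) with $\gamma=1.01$.

Fix a realization of $J$. Seen from any bank, the union of the blocks containing that bank is the same network up to isomorphism. So $L(t)=\mathbb P(\tau_i\le t)$ depends neither on $i$ nor on the realization.

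Let $q_k(t)$ be the fraction of the $k$-block of the origin that has defaulted by time $t$. We claim that
$$q_k=a_\omega[f],\qquad\text{where }f=\sum_{l>k}w_lq_l\le R_k.\tag{3.10}$$
The restriction of $\tau$ to the block is a supersolution for the input $f$. Hence the block's own minimal default times are at least as late. Substituting them into $\tau$ can only reduce losses, so it produces a supersolution of the infinite system. By Lemma 2.1 the two families of times coincide, which proves (3.10).

For $t\le\Delta_0$, Lemma 3.4 (3) and (3.10) give
$$\mathbb P\big(1/20<q_k(t)<19/20\big)\le\eta_k/2\longrightarrow0 .$$
On the other hand, $q_k(t)\to L(t)$ in $L^1$. Indeed, by martingale convergence, $1_{\{\tau_i\le t\}}$ is approximated in $L^1$, uniformly in $i$, by its conditional expectation given the paths in the $l$-block of $i$. For fixed $l$, the block averages of these approximations are i.i.d., and the law of large numbers applies. Therefore
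$$L(t)\notin(1/20,19/20)\qquad\text{for all }t\le\Delta_0 .$$

By (3.10) with $k=1$, a $1$-block receives an input of at most $1/2$, while its finitely many capitals are at least $1$. So it has no default during a positive random time, and $L(0)=0$. Finally, $L(\Delta_0)\ge\mathbb P(Z_i(\Delta_0)<0)>19/20$. Since $L$ is nondecreasing and right-continuous, it jumps by at least $9/10$ at some time in $(0,\Delta_0]$. ∎
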